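\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Weyl}{Weyl}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\pui}{\frac{n-2}{2}}

\title[Sign-changing blow-up by constrained minimization]{Sign-changing blow-up for the Yamabe equation by constrained minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Premoselli and V\'etois proved that, in dimensions $11\le n\le24$, every nontrivial spherical space form carries a metric whose Yamabe equation has sign-changing solutions blowing up at the lowest possible energy. We give a short variational proof of this theorem. We minimize the nodal energy among functions that may be negative only in a small ball, and we use the sharp Sobolev inequality on a flat annulus to show that this constraint is not active. The proof needs no finite-dimensional reduction and no inversion of a linearized operator. It works in every dimension $n\ge11$ as far as the existence of the solutions is concerned, and it removes the non-degeneracy assumption of the original construction.
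\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction and statement of the main result}

Throughout, $(M,g)$ is a smooth, closed, connected Riemannian manifold of dimension $n\ge3$. We consider solutions $u\in C^2(M)$, of arbitrary sign, of the Yamabe equation
\begin{equation}\label{Yam}
\Delta_gu+c_n\Scal_gu=|u|^{2^*-2}u\quad\text{in }M,
\end{equation}
where $\Delta_g:=-\operatorname{div}_g\nabla$, $c_n:=\frac{n-2}{4(n-1)}$ and $2^*:=\frac{2n}{n-2}$. For $u\in H^1(M)\setminus\{0\}$, set
\[
Q(u):=\int_M\big(|\nabla u|_g^2+c_n\Scal_gu^2\big)dv_g,\quad E(u):=\int_M|u|^{2^*}dv_g,\quad J(u):=\frac{Q(u)}{E(u)^{2/2^*}}.
\]
We call $E(u)$ the \emph{energy} of $u$. The \emph{Yamabe invariant} is $Y(M,[g]):=\inf J$. With this normalization, a solution of \eqref{Yam} that minimizes $J$ has energy $Y(M,[g])^{n/2}$, and $Y(\S^n,[g_{std}])$ is the sharp Sobolev constant of $\R^n$. The metric $g$ is of \emph{positive Yamabe type} if $Y(M,[g])>0$, or equivalently if $Q$ is coercive.

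A sequence $(u_k)_k$ of solutions of \eqref{Yam} \emph{blows up} if $\|u_k\|_{L^\infty(M)}\to\infty$. When such sequences exist, the lowest blow-up level is
\[
E(M,[g]):=\inf\Big\{\limsup_{k\to\infty}E(u_k):\ (u_k)_k\text{ is a blowing-up sequence of solutions}\Big\}.
\]
For $n\le24$, positive solutions do not blow up, except on the round sphere (Khuri--Marques--Schoen \cite{KMS}). Sign-changing solutions do not blow up below the level $Y(\S^n,[g_{std}])^{n/2}+Y(M,[g])^{n/2}$ (see Proposition~\ref{PrLower}). The main theorem of Premoselli--V\'etois \cite{PV} states that this level is reached:

\begin{theorem}[{\cite[Theorem 1.1]{PV}}]\label{ThMain}
Let $11\le n\le24$ and $M=\S^n/\Gamma$, where $\Gamma\ne\{Id\}$ is a finite group of isometries acting freely on the round sphere. Then $M$ carries a smooth metric $g$ of positive Yamabe type, which is not locally conformally flat, such that
\[
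E(M,[g])=Y(\S^n,[g_{std}])^{\frac n2}+Y(M,[g])^{\frac n2}.
\]
One can take $g$ arbitrarily close to the round metric in $C^\infty$.
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem~\ref{ThMain}. We also recover the more general existence result \cite[Theorem 2.2]{PV} under weaker hypotheses: the initial metric need only be conformally flat on some open set, and nothing is assumed about its Yamabe minimizers (see Theorem~\ref{ThRefined} and Proposition~\ref{PrMetric}). We do not revisit the complementary compactness result \cite[Theorem 1.2]{PV}.

\subsection{Review of the literature and outline of the paper}

The only earlier proof of Theorem~\ref{ThMain} that we know of is the one in \cite{PV}. It is a Lyapunov--Schmidt reduction around the difference of a non-degenerate Yamabe minimizer and a corrected bubble. It requires a $C^1$ expansion of the reduced energy, which rests on pointwise blow-up theory, and then a fourth-order computation at a degenerate saddle point. From \cite{PV} we keep the idea of perturbing a flat metric in a sequence of shrinking balls. This idea was used for positive solutions by Berti--Malchiodi \cite{BM}, Brendle \cite{Brendle} and Brendle--Marques \cite{BrendleMarques}.

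Our argument is closest to the work of Ammann--Humbert \cite{AH}. For $n\ge11$ and $g$ not locally conformally flat, they found one sign-changing solution with energy below the level in Theorem~\ref{ThMain}, by global minimization. Clapp--Pistoia--Tavares \cite{CPT} recovered and extended this result through optimal partitions, and Premoselli--V\'etois \cite{PV2} showed that minimizers need not exist when $n\le10$. Section~\ref{SecMin} is a localized version of the existence results of \cite{AH,CPT}. For minimization over sign-changing functions and the associated differential inequalities, see also Cerami--Solimini--Struwe \cite{CSS} and Conti--Terracini--Verzini \cite{CTV}. Localizing a variational problem and then showing that the localization has no effect is a familiar strategy; see for instance del Pino--Felmer \cite{dPF}.

What we add is a way of obtaining one solution for each of the shrinking balls. Suppose that $g$ is flat in a small ball $\Omega$, except in a concentric core where $\Weyl_g\not\equiv0$. We minimize $J(u^+)^{n/2}+J(u^-)^{n/2}$, where $u^\pm:=\max(\pm u,0)$, under the constraint $u\ge0$ outside $\Omega$. The curvature in the core makes $J(u^-)$ smaller than the Sobolev constant. Since the metric is almost flat, this forces $u^-$ to be highly concentrated. As the constraint is one-sided, $u$ is a supersolution on all of $M$, and Green's formula then shows that $u>0$ on a sphere around the core. Outside this sphere $u^-$ lives in a flat region and has too little energy to be nonzero. Hence the constraint is not active. At no point do we need to know the profile, the center or the scale of $u^-$.

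Section~\ref{SecRefined} states the general existence result and deduces Theorem~\ref{ThMain}. Section~\ref{SecMin} solves the constrained problem, and Section~\ref{SecFree} removes the constraint. Section~\ref{SecLower} proves the lower bound on the energy. No result of \cite{PV} is used.

\section{Metrics with isolated bumps and a refined version of Theorem~\ref{ThMain}}\label{SecRefined}

From now on we abbreviate
\[
Y:=Y(M,[g]),\qquad S:=Y(\S^n,[g_{std}]),\qquad E_0:=Y^{\frac n2}+S^{\frac n2}.
\]
We write $\delta_0$ for the Euclidean metric, $B(y,r)$ for Euclidean balls and $B_g(x,r)$ for geodesic balls.

\begin{definition}\label{DefBumps}
We say that $g$ has \emph{isolated bumps} if there are a chart of $M$, identified with an open set $V\subset\R^n$, points $y_k$ converging in $V$, and radii $r_k\to0$, such that the balls $\Omega_k:=B(y_k,5r_k)$ are relatively compact in $V$ and
\[
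g=\delta_0\ \text{ in }\Omega_k\setminus B(y_k,r_k),\qquad\Weyl_g\not\equiv0\ \text{ in }B(y_k,r_k).
\]
\end{definition}

\begin{theorem}\label{ThRefined}
Assume that $n\ge11$ and that $g$ is of positive Yamabe type and has isolated bumps. Then for large $k$, equation \eqref{Yam} has a sign-changing solution $u_k$ which is positive outside $\Omega_k$ and satisfies $E(u_k)<E_0$. The sequence $(u_k)_k$ blows up, and $E(u_k)\to E_0$.
\end{theorem}

We prove this in Sections~\ref{SecMin} and~\ref{SecFree}. Metrics with isolated bumps are easy to produce:

\begin{proposition}\label{PrMetric}
Let $n\ge4$, and let $\hat g$ be a metric of positive Yamabe type on $M$ which is conformally flat on a nonempty open set. Then $\hat g$ is a $C^\infty$ limit of metrics of positive Yamabe type, each of which is conformal to a metric with isolated bumps.
\end{proposition}

\begin{proof}
After a conformal change, we may assume that $\hat g=\delta_0$ in a chart $V\ni0$. Let $r_k:=2^{-k}$ and $y_k:=(20r_k,0,\dots,0)$, so that the balls $\Omega_k$ are pairwise disjoint. Fix $\beta\in C_c^\infty(B(0,1))$ with $\beta\ge0$ and $\beta(x)=x_1^2$ near $0$. For large $j$, set
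\[
g_j:=\hat g+\sum_{k\ge j}e^{-1/r_k}\beta\Big(\frac{x-y_k}{r_k}\Big)\,dx_2^2.
\]
The $C^m$ norm of the $k$-th term is $O(e^{-1/r_k}r_k^{-m})$. Hence $g_j$ is smooth, $g_j\to\hat g$ in $C^\infty$, and $g_j$ is of positive Yamabe type for large $j$.

Near $y_k$, the metric $g_j$ is the product of flat $\R^{n-2}$ and a surface whose Gauss curvature at $y_k$ is $-r_k^{-2}e^{-1/r_k}$. So at $y_k$ the sectional curvatures of the coordinate planes satisfy $K_{12}\ne0$ and $K_{34}=K_{13}=K_{24}=0$. A vanishing Weyl tensor would give $K_{12}+K_{34}=K_{13}+K_{24}$. Thus $\Weyl_{g_j}(y_k)\ne0$ for all $k\ge j$.
\end{proof}

If $u$ solves \eqref{Yam} for the metric $\varphi^{2^*-2}g$, then $\varphi u$ solves it for $g$, with the same energy. So Theorem~\ref{ThRefined} gives blowing-up solutions for the metrics of Proposition~\ref{PrMetric} whenever $n\ge11$, and along a subsequence their energies increase to $E_0$. This contains \cite[Theorem 2.2]{PV}.

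\begin{proof}[Proof of Theorem~\ref{ThMain}]
Apply Proposition~\ref{PrMetric} to the round metric of $M=\S^n/\Gamma$, and let $g$ be one of the resulting metrics. It is not locally conformally flat, and Theorem~\ref{ThRefined} gives $E(M,[g])\le E_0$.

For the opposite inequality we exclude positive blow-up, as in \cite{PV}, by the theorem of Khuri--Marques--Schoen \cite[Theorem 1.1]{KMS}: \emph{on a closed spin manifold of dimension $3\le n\le24$ and positive Yamabe type which is not conformally diffeomorphic to the round sphere, the positive solutions of \eqref{Yam} are uniformly bounded.} (The spin assumption only serves to provide the positive mass theorem, through \cite{Witten}.) This applies to the lift of $g$ to $\S^n$, whose Weyl tensor is not identically zero. A nonzero solution on $M$ that does not change sign has no zeros, by the maximum principle, so up to sign it lifts to a positive solution on $\S^n$. Therefore, in any blowing-up sequence on $M$, all but finitely many terms change sign. Proposition~\ref{PrLower} now gives $E(M,[g])\ge E_0$.
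\end{proof}

\section{Proof of Theorem~\ref{ThRefined} -- Part 1: A constrained minimization}\label{SecMin}

\subsection{Notation and classical tools}

Let $g$ be of positive Yamabe type. We write $Q(\cdot,\cdot)$ for the bilinear form of $Q$, $\|\cdot\|_q$ for the $L^q$ norm, and $f(s):=|s|^{2^*-2}s$. The letters $c$ and $C$ denote positive constants that may change from line to line. We will often use that
\begin{equation}\label{Nehari}
Q(v)=E(v)>0\quad\Longrightarrow\quad E(v)=J(v)^{\frac n2}\ge Y^{\frac n2}.
\end{equation}
Besides standard elliptic theory, we need the following facts.
\begin{itemize}
\item[(T1)] (Aubin \cite{Aubin1}, Talenti \cite{Talenti}.) We have $S\|v\|_{2^*}^2\le\|\nabla v\|_2^2$ for $v\in D^{1,2}(\R^n)$, with equality for
$U_\mu(x):=\big(\mu/(\mu^2+|x|^2)\big)^{(n-2)/2}$, $\mu>0$.
For each $S'<S$ there is $C$ such that $S'\|v\|_{2^*}^2\le Q(v)+C\|v\|_2^2$ for all $v\in H^1(M)$.
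\item[(T2)] (Aubin \cite{Aubin2}.) If $n\ge6$ and $\Weyl_g\not\equiv0$, then $Y<S$, and $Y$ is attained by a smooth positive function.
\item[(T3)] (Lee--Parker \cite[Theorem 5.1]{LP}.) Given $\xi\in M$ and $N\ge5$, after a conformal change of $g$ we have, in normal coordinates at $\xi$, $dv_g=(1+O(|x|^N))\,dx$, $\Scal_g=O(|x|^2)$ and $\Delta_g\Scal_g(\xi)=\frac16|\Weyl_g(\xi)|^2$.
\item[(T4)] (See \cite[Appendix A]{DHR}.) The Green's function of $\Delta_g+c_n\Scal_g$ is symmetric and satisfies $c\le G(x,y)\le Cd_g(x,y)^{2-n}$.
\item[(T5)] (Trudinger \cite{Trudinger}; see also \cite[Appendix B]{Struwe}.) A weak $H^1$ solution of the equation in \eqref{Yam} on an open set is of class $C^2$ there.
\end{itemize}

\subsection{The minimization problem}

In the rest of this section, $n\ge11$ and $\Omega\subset M$ is an open set in which $\Weyl_g\not\equiv0$. Define
\begin{gather*}
\cA(\Omega):=\big\{u\in H^1(M):\ u^+\ne0,\ u^-\ne0,\ u\ge0\text{ a.e. in }M\setminus\Omega\big\},\\
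F(u):=J(u^+)^{\frac n2}+J(u^-)^{\frac n2},\qquad m(\Omega):=\inf_{\cA(\Omega)}F.
\end{gather*}
The first lemma is a local form of the strict inequality of Ammann--Humbert \cite{AH}. It is the source of the condition $n\ge11$.

\begin{lemma}\label{LemTest}
We have $m(\Omega)<E_0$.
\end{lemma}

\begin{proof}
Pick $\xi\in\Omega$ with $\Weyl_g(\xi)\ne0$. Since $m(\Omega)$ is conformally invariant, we may use the metric and coordinates of (T3), with $N=n$. For small $\mu$, the function $w:=(U_\mu-1)^+$ is radial and supported in $B(0,\sqrt\mu)\subset\Omega$. Let $\kappa:=\int_{\R^n}U_\mu^{2^*}dx$, which does not depend on $\mu$. By the Gauss lemma and (T1),
\[
\int_M|\nabla w|_g^2\,dv_g\le\big(1+C\mu^{\frac n2}\big)S\kappa^{2/2^*}.
\]
Since $w^{2^*}\ge U_\mu^{2^*}-2^*U_\mu^{2^*-1}$ in $\R^n$ and $\int_{\R^n}U_\mu^{2^*-1}dx=C\mu^{\pui}$, we have
\[
E(w)\ge\kappa-C\mu^{\pui}.
\]
For small $s$, the mean of $\Scal_g\sqrt{\det g}$ over $\{|x|=s\}$ is $-\frac{1}{12n}|\Weyl_g(\xi)|^2s^2+O(s^3)$, which is at most $-cs^2$. As $w\ge c\mu^{-\pui}$ in $B(0,\mu)$, it follows that
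\[
\int_M\Scal_gw^2\,dv_g\le-c\int_{B(0,\mu)}|x|^2w^2\,dx\le-c\mu^4.
\]
These three estimates give $J(w)\le S-c\mu^4+C\mu^{\pui}$.

Let $u_0$ be the minimizer given by (T2). Let $0\le\eta\le1$ be a smooth function with $\eta=0$ in $B(0,\sqrt\mu)$, $\eta=1$ outside $B(0,2\sqrt\mu)$ and $|\nabla\eta|\le C/\sqrt\mu$. Then $J(\eta u_0)\le Y+C\mu^{\pui}$. The function $\eta u_0-w$ belongs to $\cA(\Omega)$, and its positive and negative parts are $\eta u_0$ and $w$. Hence
\[
m(\Omega)\le E_0-c\mu^4+C\mu^{\pui}.
\]
Since $\pui>4$, the lemma follows by taking $\mu$ small.
\end{proof}

The next lemma is a classical argument of Lieb (see Brezis--Nirenberg \cite{BN}).

\begin{lemma}\label{LemWeak}
Assume that $z_j\rightharpoonup z$ in $H^1(M)$, $\|z_j\|_{2^*}=1$ and $J(z_j)\to a<S$. Then $z\ne0$ and $J(z)\le a$.
\end{lemma}

\begin{proof}
Along a subsequence, $z_j\to z$ a.e. and in $L^2(M)$. By the Brezis--Lieb lemma \cite{BL1}, $\|z_j-z\|_{2^*}\to\tau$ with $\tau^{2^*}+\|z\|_{2^*}^{2^*}=1$. In particular $\tau^2\ge1-\|z\|_{2^*}^2\ge0$. Fix $S'\in(a,S)$. By (T1),
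\[
a=Q(z)+\lim_{j\to\infty}Q(z_j-z)\ge Q(z)+S'\big(1-\|z\|_{2^*}^2\big).
\]
As $S'>a$, this excludes $z=0$ and gives $Q(z)\le a\|z\|_{2^*}^2$.
\end{proof}

\begin{proposition}\label{PrMin}
There exists $u\in\cA(\Omega)$ with $F(u)=m(\Omega)$ and $Q(u^\pm)=E(u^\pm)$. It satisfies
\begin{equation}\label{VarIneq}
Q(u,\phi)\ge\int_Mf(u)\phi\,dv_g
\end{equation}
for every $\phi\in C^\infty(M)$ such that $u+t\phi\ge0$ a.e. in $M\setminus\Omega$ for small $t>0$. In particular:
\begin{itemize}
\item[(i)] \eqref{VarIneq} holds for all smooth $\phi\ge0$;
\item[(ii)] $u\in C^2(\Omega)$, and $u$ solves the Yamabe equation in $\Omega$;
\item[(iii)] if $u\ge c>0$ a.e. in $M\setminus\Omega$, then $u\in C^2(M)$ and $u$ solves \eqref{Yam}.
\end{itemize}
\end{proposition}

\begin{proof}
Neither $F$ nor $\cA(\Omega)$ is affected when $u^+$ and $u^-$ are multiplied by positive constants. So we can take a minimizing sequence $(u_j)_j$ with $\|u_j^\pm\|_{2^*}=1$ and $J(u_j^\pm)\to a_\pm$. Since $a_\pm\ge Y$ and $a_+^{n/2}+a_-^{n/2}<E_0$, both $a_+$ and $a_-$ are less than $S$. Along a subsequence, $u_j\to u$ weakly in $H^1(M)$ and a.e., and so $u_j^\pm\rightharpoonup u^\pm$. By Lemma~\ref{LemWeak}, $u^\pm\ne0$ and $J(u^\pm)\le a_\pm$. Thus $u$ is a minimizer, and we rescale $u^\pm$ so that $Q(u^\pm)=E(u^\pm)$.

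For small $s>0$, replacing either $u^+$ or $u^-$ by $(u^\pm-s)^+$ keeps $u$ in $\cA(\Omega)$. Hence $J((u^\pm-s)^+)\ge J(u^\pm)$. This truncation lowers $\int_M|\nabla u^\pm|_g^2dv_g$ by $\int_{\{0<u^\pm\le s\}}|\nabla u|_g^2dv_g$, and it changes the other integrals in $J$ by $O(s)$. Since $\nabla u=0$ a.e. on $\{u=0\}$, we deduce that
\begin{equation}\label{Layer}
\int_{\{|u|\le s\}}|\nabla u|_g^2\,dv_g=O(s).
\end{equation}

Now let $\phi$ be as in the statement, so that $u_t:=u+t\phi\in\cA(\Omega)$ for small $t>0$. We have $|u_t^\pm-u^\pm|\le Ct$, and $u_t$ has the same sign as $u$ outside $\{|u|\le Ct\}$. Together with \eqref{Layer}, this gives
\[
Q(u_t^\pm)=Q(u^\pm)+O(t)\quad\text{and}\quad E(u_t^\pm)=E(u^\pm)+O(t).
\]
We have $J^{n/2}=Q^{n/2}E^{1-n/2}$, and the gradient of $(a,b)\mapsto a^{n/2}b^{1-n/2}$ equals $(\frac n2,1-\frac n2)$ wherever $a=b>0$. Also $Q(v)=Q(v^+)+Q(v^-)$ for all $v$, and likewise for $E$. Therefore
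\begin{align*}
0\le F(u_t)-F(u)&=\frac n2\big(Q(u_t)-Q(u)\big)-\pui\big(E(u_t)-E(u)\big)+O(t^2)\\
&=nt\Big(Q(u,\phi)-\int_Mf(u)\phi\,dv_g\Big)+o(t).
\end{align*}
This proves \eqref{VarIneq}, and (i) is immediate. Both $\phi$ and $-\phi$ are admissible when $\phi\in C_c^\infty(\Omega)$, and for every smooth $\phi$ under the assumption of (iii). So (ii) and (iii) follow from (T5).
\end{proof}

\section{Proof of Theorem~\ref{ThRefined} -- Part 2: The constraint is not active}\label{SecFree}

We will use a local bound of $\varepsilon$-regularity type, obtained by the usual point-selection argument. It holds for all $n\ge3$.

\begin{lemma}\label{LemBound}
For each $\theta<S^{n/2}$ there is a constant $A$ with the following property. If $x\in M$, $0<\rho\le1$, and $u\in C^2(B_g(x,\rho))$ solves the Yamabe equation in $B_g(x,\rho)$ with $\int_{B_g(x,\rho)}(u^\pm)^{2^*}dv_g\le\theta$ for both signs, then $|u(x)|\le A\rho^{-\pui}$.
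\end{lemma}

\begin{proof}
Otherwise there are such $u_j,x_j,\rho_j$ with $\rho_j^{\pui}|u_j(x_j)|\to\infty$. Let $z_j$ maximize $(\rho_j/2-d_g(x_j,\cdot))^{\pui}|u_j|$ over the closure of $B_g(x_j,\rho_j/2)$. Changing the sign of $u_j$ if needed, we write
\[
u_j(z_j)=\lambda_j^{-\pui}\quad\text{and}\quad2s_j=\rho_j/2-d_g(x_j,z_j).
\]
Then $s_j/\lambda_j\to\infty$, $\lambda_j\to0$, and $|u_j|\le2^{\pui}u_j(z_j)$ in $B_g(z_j,s_j)$. By elliptic estimates, a subsequence of $\lambda_j^{\pui}u_j(\exp_{z_j}(\lambda_j\,\cdot))$ converges in $C^2_{loc}(\R^n)$ to a solution $U$ of $\Delta_{\delta_0}U=f(U)$. It satisfies $U(0)=1$ and $\int_{\R^n}(U^+)^{2^*}dx\le\theta$.

Let $\eta\in C_c^\infty(\R^n)$ be equal to $1$ in $B(0,1)$, with $0\le\eta\le1$, and let $\eta_R:=\eta(\cdot/R)$. Testing the equation with $\eta_R^2U^+$ and using (T1), we get
\[
S\|\eta_RU^+\|_{2^*}^2\le\int_{\R^n}|\nabla(\eta_RU^+)|^2dx=\int_{\R^n}\eta_R^2(U^+)^{2^*}dx+\int_{\R^n}|\nabla\eta_R|^2(U^+)^2dx.
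\]
By H\"older's inequality, the last term is at most $C\|U^+\|_{L^{2^*}(\{|x|\ge R\})}^2$. Letting $R\to\infty$ gives $\int_{\R^n}(U^+)^{2^*}dx\ge S^{n/2}>\theta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThRefined}]
Let $u_k$ be the minimizer given by Proposition~\ref{PrMin} for $\Omega=\Omega_k$. Then $u_k^-\in H^1_0(\Omega_k)$. By \eqref{Nehari} and Lemma~\ref{LemTest},
\begin{equation}\label{Bounds}
E(u_k)=F(u_k)<E_0,\quad\text{and hence}\quad Y^{\frac n2}\le E(u_k^\pm)=J(u_k^\pm)^{\frac n2}<S^{\frac n2}.
\end{equation}
In what follows, $k$ is large and all constants are independent of $k$.

\medskip\noindent\emph{Step 1: the negative part is concentrated.} We claim that
\begin{equation}\label{Small}
J(u_k^-)\to S\quad\text{and}\quad\int_M(u_k^-)^{2^*-1}dv_g=O(r_k^N)\ \text{ for every }N.
\end{equation}
Let $\sigma_k:=\|g-\delta_0\|_{C^2(\Omega_k)}>0$. Each derivative of $g-\delta_0$ is bounded in $\Omega_k$ independently of $k$ and vanishes in the outer annulus. So Taylor's formula gives $\sigma_k=O(r_k^N)$ for every $N$.

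We regard $u_k^-$ as a function on $\R^n$, and we let $w_k$ be its positive multiple with $\int_{\R^n}w_k^{2^*}dx=1$. Comparing $g$ with $\delta_0$ in $\Omega_k$, and using (T1) and \eqref{Bounds}, we find
\[
S\le\int_{\R^n}|\nabla w_k|^2dx=J(u_k^-)+O(\sigma_k)\le S+C\sigma_k.
\]
In particular $J(u_k^-)\to S$. For the second claim we use a device of Brezis--Lieb \cite{BL2}. Fix $\psi\in C_c^\infty(\R^n)$ equal to $1$ on all the balls $\Omega_k$, so that $\nabla\psi\cdot\nabla w_k=0$. For $t>0$, H\"older's inequality gives
\[
1+t\int_{\R^n}w_k^{2^*-1}dx=\int_{\R^n}(w_k+t\psi)w_k^{2^*-1}dx\le\|w_k+t\psi\|_{2^*}.
\]
Applying (T1) to $w_k+t\psi$, we obtain
\[
S\Big(1+2t\int_{\R^n}w_k^{2^*-1}dx\Big)\le\|\nabla w_k\|_2^2+t^2\|\nabla\psi\|_2^2\le S+C\sigma_k+Ct^2.
\]
The choice $t=\sqrt{\sigma_k}$ yields $\int_{\R^n}w_k^{2^*-1}dx\le C\sqrt{\sigma_k}$. Since $E(u_k^-)$ is bounded, \eqref{Small} follows.

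\medskip\noindent\emph{Step 2: a criterion for positivity.} We claim that there is $c_0>0$ such that, for each fixed $A>0$ and all large $k$,
\begin{equation}\label{Criterion}
u_k(x)\ge c_0\ \text{ for a.e. }x\text{ such that }\ u_k^-\le Ar_k^{-\pui}\text{ a.e. in }B_g(x,r_k^n).
\end{equation}
By \eqref{Bounds} and \eqref{Small}, $J(u_k^+)\to Y$, and $Y<S$ by (T2). The sequence $(u_k^+/\|u_k^+\|_{2^*})_k$ is bounded in $H^1(M)$, and by Lemma~\ref{LemWeak} none of its subsequences converges weakly to $0$. Hence $\int_M(u_k^+)^{2^*-1}dv_g\ge c$.

By Proposition~\ref{PrMin}(i), we can take $\phi=\int_MG(\cdot,y)\zeta(y)\,dv_g(y)$ in \eqref{VarIneq}, for any smooth $\zeta\ge0$. This shows that $u_k(x)\ge\int_MG(x,\cdot)f(u_k)\,dv_g$ for a.e. $x$. By (T4), there is thus $c_0>0$ such that
\[
u_k(x)\ge2c_0-C\int_Md_g(x,\cdot)^{2-n}(u_k^-)^{2^*-1}dv_g\quad\text{for a.e. }x\in M.
\]
For $x$ as in \eqref{Criterion}, we split this integral into $B_g(x,r_k^n)$ and its complement. It is at most
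\[
CA^{2^*-1}r_k^{2n-\frac{n+2}{2}}+r_k^{-n(n-2)}\int_M(u_k^-)^{2^*-1}dv_g,
\]
which tends to $0$ by \eqref{Small}. This proves \eqref{Criterion}.

\medskip\noindent\emph{Step 3: $u_k$ is positive near a sphere around the bump.} Let $\theta:=E_0/2$, which is less than $S^{n/2}$. For $\rho=2r_k$ and $\rho=4r_k$, the annuli
\[
\big\{x:\ \big||x-y_k|-\rho\big|<r_k\big\}
\]
are disjoint, flat and contained in $\Omega_k$. By \eqref{Bounds}, the integral of $|u_k|^{2^*}$ over one of them is at most $\theta$. Let $\rho_k$ be the corresponding value of $\rho$. By Proposition~\ref{PrMin}(ii) and Lemma~\ref{LemBound}, applied on balls of radius $r_k/2$, we have $|u_k(x)|\le Cr_k^{-\pui}$ when $||x-y_k|-\rho_k|<r_k/2$. Then \eqref{Criterion} gives
\[
u_k(x)\ge c_0\quad\text{when }\big||x-y_k|-\rho_k\big|<r_k/4.
\]

\medskip\noindent\emph{Step 4: conclusion.} Let $D_k:=\{x:\ \rho_k<|x-y_k|<5r_k\}$, and let $z_k:=u_k^-$ in $D_k$ and $z_k:=0$ elsewhere. By Step~3, $z_k\in H^1_0(D_k)$. Testing the equation in $\Omega_k$ with $z_k$ gives $Q(z_k)=E(z_k)$. Suppose that $z_k\ne0$. Since $g=\delta_0$ in $D_k$, (T1) gives $J(z_k)\ge S$, and so by \eqref{Nehari},
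\[
E(u_k^-)\ge E(z_k)=J(z_k)^{\frac n2}\ge S^{\frac n2}.
\]
This contradicts \eqref{Bounds}. Hence $u_k^-=0$ outside $B(y_k,4r_k)$. This ball lies at distance $r_k$ from $M\setminus\Omega_k$, so \eqref{Criterion} gives $u_k\ge c_0$ a.e. in $M\setminus\Omega_k$. By Proposition~\ref{PrMin}(iii), $u_k$ is a sign-changing solution of \eqref{Yam}.

We have $E(u_k)<E_0$ by \eqref{Bounds}, and $E(u_k)\to E_0$ because $J(u_k^+)\to Y$ and $J(u_k^-)\to S$. Finally, $\int_{\Omega_k}|u_k|^{2^*}dv_g\ge Y^{n/2}$ while the volume of $\Omega_k$ tends to $0$. Therefore $\|u_k\|_{L^\infty(M)}\to\infty$.
\end{proof}

\section{The lowest energy level for sign-changing blow-up}\label{SecLower}

It remains to prove the lower bound used in Section~\ref{SecRefined}. In \cite[Proposition 5.1]{PV} it is derived from Struwe's decomposition. It also follows directly from Lemma~\ref{LemBound}.

\begin{proposition}\label{PrLower}
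Let $n\ge3$ and let $g$ be of positive Yamabe type. Every blowing-up sequence $(u_k)_k$ of sign-changing solutions of \eqref{Yam} satisfies $\liminf_{k\to\infty}E(u_k)\ge E_0$.
\end{proposition}

\begin{proof}
Testing \eqref{Yam} with $u_k^\pm$ gives $Q(u_k^\pm)=E(u_k^\pm)$, so $E(u_k^\pm)\ge Y^{n/2}$ by \eqref{Nehari}. Suppose that $E(u_k)\le E_0-\varepsilon$ along a subsequence, for some $\varepsilon>0$. Then $E(u_k^\pm)\le S^{n/2}-\varepsilon$ for both signs. By Lemma~\ref{LemBound} with $\rho=1$, this subsequence is bounded in $L^\infty(M)$, a contradiction.
\end{proof}

\begin{remark}
The condition $n\le24$ and the topology of $\S^n/\Gamma$ were only used to exclude positive blow-up. The same proof gives $E(M,[g])=E_0$ for every metric of positive Yamabe type with isolated bumps on a manifold of dimension $11\le n\le24$ that has a finite spin cover. This includes $M=\S^n$.
\end{remark}

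\end{document}
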